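# Lagrangian Derivatives of All Orders in Chaotic Flows: Exact Rates and Completeness of the Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-time Lyapunov exponents and characteristic directions of a chaotic flow depend on the initial condition in a strongly anisotropic way. Thiffeault obtained, by formal arguments, the growth rates of their first derivatives and two families of differential constraints. We determine the exponential rate of every differential invariant of the flow map, at any order, in any dimension and for any Lyapunov spectrum. The rate is an upper bound on every regular trajectory, and it is attained after almost every small change of coordinates in a finite-dimensional family. For nondegenerate spectra we give closed formulae for iterated derivatives along the characteristic directions. We then show that the two known families are complete: every polynomial constraint, of any order, lies in the differential ideal that they generate. This ideal is a Frobenius system. It contains new constraints, including one of third order for planar incompressible flows.

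## 1. Introduction

A smooth vector field carries each initial condition $a$ to a position $x(a,t)$. The singular values of $\partial x/\partial a$ define the finite-time Lyapunov exponents, and its singular vectors define the characteristic directions of stretching. These quantities become the coefficients of the advection–diffusion and induction equations when $a$ is used as the coordinate. Their derivatives with respect to $a$, the *Lagrangian derivatives*, therefore enter the theory of mixing and of the dynamo.

Tang and Boozer [1] found that in two dimensions a certain combination of these derivatives tends to zero. Giona and Adrover [2] obtained an Eulerian counterpart, and Thiffeault and Boozer [3] treated three dimensions. Thiffeault [4] then derived the asymptotic form of all first derivatives in any dimension, together with two families of *differential constraints*, called type I and type II. He extended the analysis to curved spaces in [5]. The growth of higher derivatives of the flow map itself had been studied by Dressler and Farmer [6] and Taylor [7].

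The arguments of [4] are, as stated there, formal, and they appeal to an unspecified genericity. The number of type II constraints is bounded only from below. Higher derivatives, degenerate exponents and a possible link with the Frobenius theorem are left open.

Rigorous work has mostly had other aims. Estimates on the most contracted direction of a surface map go back to Benedicks and Carleson [8]. Luzzatto, Veconi and War [9] bound its convergence and first variation under weak finite-time hypotheses. Chandramoorthy and Wang [10] differentiate covariant Lyapunov vectors of uniformly hyperbolic systems. Hammerlindl [11] relates the integrability of smooth invariant splittings to sums of Lyapunov exponents. To our knowledge, neither the exact directional rates at higher order nor the completeness of the constraints has been established.

We do not differentiate the equations of motion of the singular value decomposition (SVD). Instead we factor the Taylor series of the flow into its linear part and two nonlinear maps of subexponential size. This step is Poincaré's normal form calculation along an orbit, whose nonautonomous versions are well developed [12–14]. We then show that the two factors generically obey no asymptotic relation, using a perturbation argument of the type familiar from the theory of prevalence [15]. Questions about rates and constraints thereby become questions of algebra.

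Section 2 fixes the notation. Section 3 gives the general rate theorem and evaluates it for the Lagrangian derivatives. Section 4 treats the constraints and their completeness, and section 5 discusses the scope of the results. The longer proofs are in the appendices.

## 2. Characteristic Directions and Differential Invariants

We consider $\dot x=v(x,t)$ in $\mathbb R^n$ or on a flat torus, with $n\ge2$. The field is smooth in $x$ and continuous in $t$. Trajectories remain in a compact region $\mathcal D$, on which each spatial derivative of $v$ is bounded uniformly in time.

Two classes are treated together. In the *general class* there is no further condition. In the *constant-divergence class*, $\nabla\cdot v$ is independent of $x$, as for incompressible flows and the Lorenz system.

The SVD of the Jacobian is $M=U\Lambda V^T$, with $\Lambda=\operatorname{diag}(\Lambda_1,\dots,\Lambda_n)$ in decreasing order. The columns of $V$ and $U$ are $e_\sigma$ and $u_\sigma$, with any consistent choice of signs. Where the $\Lambda_\sigma$ are distinct, we put $\partial_\kappa=e_\kappa\cdot\nabla_a$ and follow [4] in defining

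$$
\Psi_{\kappa\nu}=\partial_\kappa\log\Lambda_\nu,\qquad
\Phi_{\kappa\mu\nu}=u_\mu\cdot\partial_\kappa u_\nu,\qquad
\Theta_{\kappa\mu\nu}=e_\mu\cdot\partial_\kappa e_\nu. \tag{2.1}
$$

The last two are antisymmetric in $\mu,\nu$. For $\mu<\nu$ let $\gamma_{\mu\nu}=\Lambda_\nu/\Lambda_\mu$. Let $\gamma_{\sigma\sigma}$ be the larger of $\gamma_{\sigma-1,\sigma}$ and $\gamma_{\sigma,\sigma+1}$, omitting one if it is undefined.

We write $f\lesssim g$ if $|f|\le e^{\varepsilon t}|g|$ for every $\varepsilon>0$ and all large $t$, and $f\asymp g$ if also $g\lesssim f$. We write $f\ll g$ if $f\lesssim e^{-ct}g$ for some $c>0$. A quantity $f\lesssim1$ is *tempered*.

A trajectory is *regular* if there is a basis $f_\sigma$ with $|Mf_\sigma|\asymp e^{\lambda_\sigma t}$ and $|\det M|\asymp e^{t\sum\lambda_\sigma}$, where $\lambda_1\ge\dots\ge\lambda_n$. By Oseledec's theorem [16], almost every trajectory is regular with respect to any invariant probability measure. Define $\mathcal L$ by $\mathcal Lf_\sigma=\lambda_\sigma f_\sigma$. Then

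$$
L(t)=M(t)e^{-t\mathcal L} \tag{2.2}
$$

is tempered and has $\det L\asymp1$, so $L^{-1}$ is tempered too. In particular $\Lambda_\sigma\asymp e^{\lambda_\sigma t}$.

The spectrum is *nondegenerate* if the $\lambda_\sigma$ are distinct. A sequence of times is *separated* if $1-\gamma_{\mu\nu}\asymp1$ along it for all $\mu<\nu$. This is automatic for a nondegenerate spectrum.

Fix $r\ge2$ and truncate all Taylor series at degree $r$. Let $J$ be the series of $y\mapsto x(a+y,t)-x(a,t)$. The series $\hat J=U^T\circ J\circ V$ has linear part $\Lambda$. A *differential invariant* $I(\hat J)$ is a polynomial in the nonlinear coefficients of $\hat J$. Its coefficients may be any Borel functions of $\Lambda$, defined when the $\Lambda_\sigma$ are distinct. The quantities (2.1), their iterated derivatives and all polynomials in them are of this form.

Finally, let $\mathfrak n$ be the space of polynomial vector fields with terms of degrees $2,\dots,r$. In the constant-divergence class we require them to be divergence-free. Their time-one maps form a nilpotent group $N$ of truncated series tangent to the identity. We use $\log b\in\mathfrak n$ as the coordinate of $b\in N$. Products, inverses and Taylor coefficients are polynomial in this coordinate, and conjugation by a linear map preserves $N$. Let $N_1\subset N$ be the unit ball of a rotation-invariant Euclidean norm on $\mathfrak n$.

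## 3. Asymptotic Behaviour using a Factorisation of the Flow

### 3.1. Basic Method

The following lemma is proved in appendix A. It needs no nonresonance condition.

**Lemma 1.** *On a regular trajectory,*

$$
J(t)=b_t\circ M(t)\circ h_0, \tag{3.1}
$$

*where $b_t\in N$ is tempered and $h_0\in N$ is independent of time.*

Thus $\hat J=b\circ\Lambda\circ h$, where $b=U^Tb_tU$ and $h=V^Th_0V$ are tempered. This suggests measuring an invariant by

$$
\|I\|_\Lambda=\max_{b,h\in N_1}|I(b\circ\Lambda\circ h)|. \tag{3.2}
$$

Up to constant factors, this is the largest coefficient of a polynomial in $\log b$ and $\log h$. It depends on the flow only through $\Lambda$, and is found by a finite algebraic calculation.

**Theorem 1.** *Let the dimension, the order $r$ and the Lyapunov spectrum be arbitrary.*

*(i) On every regular trajectory, every differential invariant satisfies $I\lesssim\|I\|_\Lambda$.*

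*(ii) Given $\mathcal D$, $r$ and $\delta>0$, there is a smooth finite-dimensional family of diffeomorphisms $\psi_p$, $|p|\le1$, with $\psi_0=\mathrm{id}$ and the following property. Take any flow of the class, any regular trajectory in $\mathcal D$ and any invariant $I$. For Lebesgue-almost every $p$, the trajectory written in the coordinates $\psi_p(x)$ satisfies*

$$
I\asymp\|I\|_\Lambda,\qquad 1-\gamma_{\mu\nu}\asymp1\quad(\mu<\nu), \tag{3.3}
$$

*as $t\to\infty$ through the integers at which $|x(a,t)-a|\ge\delta$. In the constant-divergence class the $\psi_p$ preserve volume.*

Part (i) follows from Lemma 1, because a polynomial of degree $d$ is bounded on a ball of radius $R\ge1$ by a constant times $R^d$ times its maximum on the unit ball. Part (ii) is proved in appendix B.

The change of coordinates preserves the Lyapunov spectrum and the class. It also preserves steadiness or periodicity in time, and it can be taken arbitrarily small. Some perturbation is necessary, since (2.1) vanishes identically for a linear flow.

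The restriction on times is mild. For a typical point of a non-atomic ergodic measure of the time-one map, the upper density of the omitted integers tends to zero with $\delta$.

We say that $I$ *has rate* $R$ if $\|I\|_\Lambda\asymp R$. By Theorem 1, $R$ is then always an upper bound for $I$, and it is attained in almost all coordinates.

### 3.2. Lagrangian Derivatives

To evaluate (3.2), represent $b$ and $h$ by polynomial maps and put $f=b\circ\Lambda\circ h$. Introduce a tensor field on the initial space and one on the final space:

$$
H=(Dh)^{-1}D^2h,\qquad B=\big[D^2b\,(Db^{-1}\cdot,\,Db^{-1}\cdot)\big]\circ b^{-1}.
$$

Here $D$ denotes Cartesian differentiation and $Db^{-1}$ is the inverse matrix. The chain rule gives $D^2f=Df\,H+B(Df,Df)$ near the origin. Take components of $H$ in the moving frame $e_\sigma$ and of $B$ in the moving frame $u_\sigma$. The Hessian becomes

$$
K^\mu_{\kappa\nu}:=u_\mu\cdot D^2f(e_\kappa,e_\nu)=\Lambda_\mu H^\mu_{\kappa\nu}+\Lambda_\kappa\Lambda_\nu B^\mu_{\kappa\nu}. \tag{3.4}
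$$

It has rate $\max(\Lambda_\mu,\Lambda_\kappa\Lambda_\nu)$, the form found in [4,6,7].

Differentiating $Df\,e_\nu=\Lambda_\nu u_\nu$ gives

$$
K^\mu_{\kappa\nu}=\delta_{\mu\nu}\Lambda_\nu\Psi_{\kappa\nu}+\Lambda_\nu\Phi_{\kappa\mu\nu}-\Lambda_\mu\Theta_{\kappa\mu\nu}.
$$

We solve this together with the equation obtained by exchanging $\mu$ and $\nu$. The result is

$$
\Psi_{\kappa\nu}=H^\nu_{\kappa\nu}+\Lambda_\kappa B^\nu_{\kappa\nu} \tag{3.5}
$$

and, for $\mu<\nu$ and $\gamma=\gamma_{\mu\nu}$,

$$
\Theta_{\kappa\mu\nu}=-H^\mu_{\kappa\nu}-\frac{\gamma^2(H^\mu_{\kappa\nu}+H^\nu_{\kappa\mu})+\gamma\Lambda_\kappa(B^\mu_{\kappa\nu}+B^\nu_{\kappa\mu})}{1-\gamma^2}, \tag{3.6}
$$

$$
\Phi_{\kappa\mu\nu}=-\frac{\gamma(H^\mu_{\kappa\nu}+H^\nu_{\kappa\mu})+\Lambda_\kappa(B^\nu_{\kappa\mu}+\gamma^2B^\mu_{\kappa\nu})}{1-\gamma^2}. \tag{3.7}
$$

These identities are exact and hold in a neighbourhood of the origin, so they may be differentiated.

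At the origin $H$ and $B$ are arbitrary tensors symmetric in their lower indices, and traceless in the constant-divergence class. At separated times the three rates are therefore $\max(1,\Lambda_\kappa)$, $\max(1,\gamma_{\mu\nu}\Lambda_\kappa)$ and $\max(\Lambda_\kappa,\gamma_{\mu\nu})$. This holds for degenerate spectra as well.

For a nondegenerate spectrum, the SVD equations of Greene and Kim [17] give $\dot e_\sigma\lesssim\gamma_{\sigma\sigma}$, so $e_\sigma-e_\sigma^\infty\lesssim\gamma_{\sigma\sigma}$. Since $h_0$ is constant, (3.5) and (3.6) prove the remaining estimates of [4]:

$$
\Psi_{\kappa\nu}-\Psi^\infty_{\kappa\nu}\lesssim\max(\Lambda_\kappa,\gamma_{\kappa\kappa},\gamma_{\nu\nu}),\qquad
\Theta_{\kappa\mu\nu}-\Theta^\infty_{\kappa\mu\nu}\lesssim\max(\gamma_{\mu\nu}\Lambda_\kappa,\gamma_{\kappa\kappa},\gamma_{\mu\mu},\gamma_{\nu\nu}).
$$

The constants are, up to sign, components of $D^2h_0(0)$ in the limiting frame.

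### 3.3. Derivatives of Higher Order

For a word $w=(\sigma_1,\dots,\sigma_k)$ let

$$
\partial_w=\partial_{\sigma_k}\cdots\partial_{\sigma_1},\qquad \Lambda_w^+=\prod_{i=1}^k\max(1,\Lambda_{\sigma_i}).
$$

Given one of the quantities $X$ in (2.1), let $\Gamma_i$ be the largest $\gamma_{\tau\tau}$ as $\tau$ runs over the indices of $X$ and the letters $\sigma_1,\dots,\sigma_{i-1}$. Put

$$
R_w=\max_{1\le i\le k}\ \Gamma_i\prod_{j=i}^k\max(1,\Lambda_{\sigma_j}),
$$

with $R_w=0$ for the empty word.

Let $\rho$ be the monomial multiplying the $B$ terms of $X$. It is $\Lambda_\kappa$ for $\Psi$ and $\Phi$, and $\gamma_{\mu\nu}\Lambda_\kappa$ for $\Theta$. In the constant-divergence class, call $w$ *exceptional* for $X$ if it has a first contracting letter $\sigma_j$ (that is, $\lambda_{\sigma_j}<0$) and the monomial $\rho\Lambda_{\sigma_1}\cdots\Lambda_{\sigma_{j-1}}$ is a power of $\Lambda_1\cdots\Lambda_n$. In the general class no word is exceptional.

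**Theorem 2.** *For a nondegenerate spectrum, $\mu<\nu$ and any non-exceptional word,*

$$
\begin{aligned}
\partial_w\Phi_{\kappa\mu\nu}&\quad\text{has rate}\quad \max(\Lambda_\kappa,\gamma_{\mu\nu})\,\Lambda_w^+,\\
\partial_w\Theta_{\kappa\mu\nu}&\quad\text{has rate}\quad \max(1,\ \gamma_{\mu\nu}\Lambda_\kappa\Lambda_w^+,\ R_w),
\end{aligned} \tag{3.8}
$$

*and, for all $\kappa$ and $\nu$,*

$$
\partial_w\Psi_{\kappa\nu}\quad\text{has rate}\quad \max(1,\ \Lambda_\kappa\Lambda_w^+,\ R_w). \tag{3.9}
$$

*These expressions remain upper bounds for exceptional words, and for degenerate spectra at separated times.*

The proof is in appendix C. All derivatives along non-expanding directions are tempered, whatever their number.

The order of differentiation matters at exponential scale. In a chaotic planar incompressible flow, $\partial_2\partial_1\log\Lambda_1$ has rate $\Lambda_1$, whereas $\partial_1\partial_2\log\Lambda_1$ has rate $1$.

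## 4. Properties of the Constraints

### 4.1. Type I and Type II Constraints at All Orders

For $\kappa\le\mu<\nu$ define

$$
C^\kappa_{\mu\nu}=\Theta_{\mu\kappa\nu}-\Theta_{\nu\kappa\mu}+\delta_{\kappa\mu}\Psi_{\nu\mu}. \tag{4.1}
$$

For $\kappa=\mu$ this is the type I expression of [4]. For $\kappa<\mu$ it is the type II expression, up to sign. Put $\rho=\Lambda_\mu\Lambda_\nu/\Lambda_\kappa$. The leading $H$ terms of (3.5) and (3.6) cancel in (4.1), leaving

$$
C^\mu_{\mu\nu}=-\frac{\gamma_{\mu\nu}^2(H^\mu_{\mu\nu}+H^\nu_{\mu\mu})+\rho\,(B^\nu_{\mu\mu}+\gamma_{\mu\nu}^2B^\mu_{\mu\nu})}{1-\gamma_{\mu\nu}^2} \tag{4.2}
$$

and, for $\kappa<\mu$,

$$
C^\kappa_{\mu\nu}=\frac{\gamma_{\kappa\mu}^2(H^\kappa_{\mu\nu}+H^\mu_{\kappa\nu})+\rho\,(B^\kappa_{\mu\nu}+B^\mu_{\kappa\nu})}{1-\gamma_{\kappa\mu}^2}
-\frac{\gamma_{\kappa\nu}^2(H^\kappa_{\mu\nu}+H^\nu_{\kappa\mu})+\rho\,(B^\kappa_{\mu\nu}+B^\nu_{\kappa\mu})}{1-\gamma_{\kappa\nu}^2}. \tag{4.3}
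$$

Let $\rho'=\gamma_{\mu\nu}^2$ for type I and $\rho'=\gamma_{\kappa\mu}^2$ for type II. At separated times, $C^\kappa_{\mu\nu}$ has rate $\max(\rho,\rho')$ for every spectrum. The convergence rates proposed in [4] are thus correct and cannot be improved.

**Theorem 3.** *For a nondegenerate spectrum and any non-exceptional word,*

$$
\partial_wC^\kappa_{\mu\nu}\quad\text{has rate}\quad\max(\rho,\rho')\,\Lambda_w^+. \tag{4.4}
$$

*This remains an upper bound for exceptional words, and for degenerate spectra at separated times.*

This is also proved in appendix C. Each constraint therefore heads an infinite hierarchy, since it may be differentiated indefinitely along non-expanding directions.

For example, take a three-dimensional flow with exponents $(\lambda,0,-\lambda)$. The helicity $e_1\cdot\nabla\times e_1=\pm C^1_{23}$ has rate $e^{-2\lambda t}$. Its derivative along the expanding direction is still a constraint, with rate $e^{-\lambda t}$. Its second derivative along that direction is not.

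### 4.2. A Third-Order Constraint

Exceptional words can produce further constraints. Take a planar incompressible flow with $\lambda_1>0$, and let

$$
C=C^1_{12}=\nabla\cdot e_2+e_2\cdot\nabla\log\Lambda_1
$$

be the Tang–Boozer expression. By (4.4), both $\partial_1C$ and $\partial_1\partial_2C$ have rate $1$, so neither is a constraint. Nevertheless,

$$
\partial_2\partial_1C\quad\text{has rate}\quad\Lambda_1^{-1}. \tag{4.5}
$$

The derivation is at the end of appendix C. In words, the transverse derivative of $C$ does not decay, but it becomes constant along the contracting direction.

### 4.3. Completeness and the Frobenius Theorem

A *Lagrangian polynomial* is a polynomial with constant coefficients in the $\partial_w\Psi$ and $\partial_w\Theta$. We identify two such polynomials if they agree for arbitrary fields $\Lambda(a)$ and $V(a)$, with $\det\Lambda$ constant in the constant-divergence class. Let $\mathcal C$ be the ideal generated by all the $\partial_wC^\kappa_{\mu\nu}$.

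**Theorem 4.** *Suppose the spectrum is nondegenerate.*

*(i) A linear combination $P$ of the $\Psi$ and $\Theta$ satisfies $\|P\|_\Lambda\ll1$ if it is a combination of the $C^\kappa_{\mu\nu}$ with*

$$
\lambda_\mu+\lambda_\nu<\lambda_\kappa. \tag{4.6}
$$

*Otherwise $\|P\|_\Lambda\gtrsim1$.*

*(ii) If a Lagrangian polynomial $P$ of any order is not in $\mathcal C$, then $\|P\|_\Lambda\ge c>0$ for all large $t$.*

The proof is in appendix D. By Theorem 1, a polynomial with $\|P\|_\Lambda\gtrsim1$ fails to decay exponentially in almost all coordinates. Condition (4.6), recognised as sufficient in [4], therefore counts the linear first-order constraints exactly. Moreover, no independent third family appears at any order. Which elements of $\mathcal C$ actually decay is decided by (3.2).

The ideal has a geometric meaning. For the one-forms $\omega^\kappa=\Lambda_\kappa\,e_\kappa\cdot da$ we have

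$$
d\omega^\kappa(e_\nu,e_\mu)=\Lambda_\kappa C^\kappa_{\mu\nu},\qquad\kappa\le\mu<\nu.
$$

The system $C=0$ is thus the Frobenius system

$$
d\omega^\kappa\equiv0\pmod{\omega^1,\dots,\omega^{\kappa-1}},\qquad\kappa=1,\dots,n. \tag{4.7}
$$

Integrating successively along leaves gives local coordinates $y^\kappa$ with $\omega^\kappa\equiv dy^\kappa$ modulo $dy^1,\dots,dy^{\kappa-1}$. The solutions of (4.7) are therefore the frames $\Lambda_\kappa e_\kappa$ obtained by Gram–Schmidt orthogonalisation of $n$ independent gradients. Every polynomial constraint of a chaotic flow is an identity satisfied by all such frames.

## 5. Discussion

Up to subexponential factors, the size of any local quantity built from the SVD is fixed by the coefficients of expansion and by algebra. This gives rigorous and sharp versions of the estimates of [4], extends them to all orders and to degenerate exponents, and shows that the type I and type II expressions generate all polynomial constraints. The Eulerian versions follow by applying the theorems to the flow run backwards in time, on backward-regular trajectories.

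Several limitations remain. For a particular flow in prescribed coordinates we prove upper bounds, and a special structure may make the decay faster. Our changes of coordinates can preserve volume but not a symplectic form, so we do not classify constraints special to Hamiltonian flows. For degenerate spectra, Theorem 1 is exact, but the closed higher-order formulae are proved only as upper bounds. The statements concern exponential rates along individual trajectories, not prefactors or spatial averages. We do not treat the singular maps allowed in [9], and we propose no numerical method.

## Appendix A. The Factorisation

Put $x=x(a,t)+L(t)z$, with $L$ given by (2.2). Since $\dot L=(Dv)L-L\mathcal L$, we have, up to degree $r$,

$$
\dot z=\mathcal Lz+q(z,t),
$$

where $q(\cdot,t)\in\mathfrak n$ is tempered.

Suppose the lowest term $q_j$ of $q$ has degree $j$. Substitute $z=(\exp g(t))(z')$, with $g(t)\in\mathfrak n$ homogeneous of degree $j$. The new nonlinearity is a finite sum of $q$, $-\dot g$ and iterated Lie brackets of $g$, $\dot g$, $q$ and $\mathcal Lz$. It therefore lies in $\mathfrak n$. It has no terms of degree below $j$, and its term of degree $j$ is

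$$
q_j+\mathcal Lg-(Dg)\mathcal Lz'-\dot g.
$$

The operator $g\mapsto\mathcal Lg-(Dg)\mathcal Lz'$ is diagonal on monomials in an eigenbasis of $\mathcal L$, with real eigenvalues. It preserves divergence-free fields, so it is diagonalisable in both classes. Removing the term of degree $j$ thus amounts to solving scalar equations $\dot g=cg+q_j$. Each has a tempered solution:

$$
g=\int_0^te^{c(t-s)}q_j(s)\,ds\quad(c\le0),\qquad g=-\int_t^\infty e^{c(t-s)}q_j(s)\,ds\quad(c>0).
$$

Then $\dot g$ and the new nonlinearity are tempered as well.

After treating $j=2,\dots,r$ we have $z=\beta_t(z')$ and $\dot z'=\mathcal Lz'$, with $\beta_t\in N$ tempered. Since $L(0)$ is the identity,

$$
J=L\circ\beta_t\circ e^{t\mathcal L}\circ\beta_0^{-1}=(L\beta_tL^{-1})\circ M\circ\beta_0^{-1}.
$$

This proves Lemma 1.

## Appendix B. Attainment of the Rates

We use the inequality of Brudnyi and Ganzburg [18]. Let $f$ be a polynomial of degree at most $d$ on a convex body $\Omega\subset\mathbb R^m$, and let $E\subset\Omega$ have positive volume. Then $\sup_\Omega|f|\le(4m|\Omega|/|E|)^d\sup_E|f|$. Consequently, for $f\not\equiv0$,

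$$
\big|\{|f|\le\varepsilon\sup\nolimits_\Omega|f|\}\cap\Omega\big|\le4m|\Omega|\,\varepsilon^{1/d}. \tag{B.1}
$$

**The family.** The pairs $(a,x)\in\mathcal D^2$ with $|x-a|\ge\delta$ form a compact set. At each pair, the Taylor polynomials of a compactly supported vector field can be prescribed independently at the two points. The same holds for divergence-free fields: write a divergence-free polynomial field as the divergence of an antisymmetric tensor, and cut off the tensor.

Spanning is an open condition. Hence finitely many fields $W_i$ span all admissible pairs of Taylor polynomials of degree $r$, at every such pair of points. Let $\psi_p$ be the time-one map of $\varepsilon_0\sum p_iW_i$.

Write the centred Taylor series of $\psi_p$ at $x$ as $\beta\circ A_1$, and the inverse of its series at $a$ as $A_0\circ\eta$. Here $\beta,\eta\in N$, and $A_0,A_1$ belong to $GL_n$, or to $SL_n$ in the constant-divergence class.

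The map $p\mapsto(A_0,A_1,\log\beta,\log\eta)$ is a submersion at $p=0$. For small $\varepsilon_0$ it is a submersion for all $|p|\le1$ and all pairs. By the implicit function theorem and compactness, it carries Lebesgue measure to a measure with bounded density and compact support, uniformly in the pair. It therefore suffices to estimate volumes in these new variables.

**The lower bound.** By (3.1), the series of the transformed flow is

$$
\beta\circ b'\circ M'\circ h'\circ\eta,\qquad M'=A_1MA_0,\quad b'=A_1b_tA_1^{-1},\quad h'=A_0^{-1}h_0A_0.
$$

The factors $b'$ and $h'$ are tempered, uniformly in $A_0$ and $A_1$. Fix $A_0,A_1$ such that $M'=U\Lambda V^T$ has distinct singular values. The transformed invariant is

$$
Q(\beta,\eta)=I\big(U^T\beta b'U\circ\Lambda\circ V^Th'\eta V\big),
$$

a polynomial of bounded degree in $(\log\beta,\log\eta)$.

Any $b,h\in N_1$ can be produced in this formula by taking $\beta=UbU^Tb'^{-1}$ and $\eta=h'^{-1}VhV^T$. These are uniformly tempered. Hence $\|I\|_\Lambda\lesssim\sup_\Omega|Q|$ uniformly, where $\Omega$ is a fixed ball containing the support.

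By (B.1), the set where $|Q|<e^{-\varepsilon t}\|I\|_\Lambda$ has volume $O(e^{-\varepsilon t/2d})$. Integrate over $A_0,A_1$ and sum over the admitted integers $t$ and the finitely many choices of signs. The Borel–Cantelli lemma, applied for each rational $\varepsilon>0$, gives $I\gtrsim\|I\|_\Lambda$ for almost every $p$.

**Separation.** Fix $A_0$ and write the SVD of $MA_0$ as $\tilde U\tilde\Lambda\tilde V^T$. The discriminant

$$
\Delta=\prod_{\mu<\nu}(\Lambda_\mu^2-\Lambda_\nu^2)^2
$$

of $M'^TM'$ is a polynomial in $A_1$. At $A_1=\operatorname{diag}(n,n-1,\dots,1)\,\tilde U^T$ it is at least $\prod_{\mu<\nu}\tilde\Lambda_\mu^4$.

On the support of the measure, the ratios $\Lambda_\mu/\tilde\Lambda_\mu$ are bounded above and below. By (B.1), the set where $\prod(1-\gamma_{\mu\nu}^2)<e^{-\varepsilon t}$ therefore has exponentially small volume. This condition is unchanged by scaling $A_1$, so the estimate also holds on $SL_n$. In particular, repeated singular values occur only on a null set. A second application of Borel–Cantelli completes the proof of Theorem 1.

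## Appendix C. Rates of the Iterated Derivatives

In this appendix, $\lesssim$ and $\ll$ refer to the maximum over $b,h\in N_1$.

**Differentiation rules.** Let $H^\kappa_{\mu\nu;w}$ and $B^\kappa_{\mu\nu;w}$ be the components, in the moving frames, of the Cartesian derivatives of $H$ and $B$. At the origin they are polynomials in $\log h$ and $\log b$ with no constant term. Their linear parts are $D_wD_\mu D_\nu(\log h)^\kappa$ and $D_wD_\mu D_\nu(\log b)^\kappa$.

Let $\mathcal A$ be the algebra generated by these components and by $\gamma_{\mu\nu}$ and $(1-\gamma_{\mu\nu}^2)^{-1}$, for $\mu<\nu$. Its elements are tempered at separated times. We have

$$
\partial_\sigma\Lambda_\nu=\Lambda_\nu\Psi_{\sigma\nu},\qquad
\partial_\sigma H_{\cdots}=H_{\cdots\sigma}+\Theta_\sigma*H,\qquad
\partial_\sigma B_{\cdots}=\Lambda_\sigma B_{\cdots\sigma}+\Phi_\sigma*B.
$$

The star denotes the infinitesimal rotation of every index by the antisymmetric matrix $\Theta_\sigma$ or $\Phi_\sigma$.

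Insert (3.5)–(3.7) and separate the terms with the explicit factor $\Lambda_\sigma$. This gives

$$
\partial_\sigma=Y_\sigma+\Lambda_\sigma Z_\sigma, \tag{C.1}
$$

where $Y_\sigma$ and $Z_\sigma$ are derivations preserving $\Lambda^m\mathcal A$ for every Laurent monomial $\Lambda^m=\prod\Lambda_\tau^{m_\tau}$. Up to terms carrying an extra factor $\gamma$, $Y_\sigma$ annihilates the $B$ components and $Z_\sigma$ annihilates the $H$ components.

For $S\subset\{1,\dots,k\}$, let $X_S$ be the term of $\partial_wX$ in which $\Lambda_{\sigma_i}Z_{\sigma_i}$ is chosen exactly at the positions $i\in S$. Put $\Lambda_S=\prod_{i\in S}\Lambda_{\sigma_i}$. If $X\in\Lambda^m\mathcal A$, then $X_S\in\Lambda^m\Lambda_S\mathcal A$.

Each quantity in Theorems 2 and 3 has the form

$$
X=s+\rho F+\rho'F',
$$

with $F\in\mathcal A$ linear in $B$ and $F'\in\mathcal A$ linear in $H$. Specifically:

- for $\Psi$, $s=H^\nu_{\kappa\nu}$ and the last term is absent;
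- for $\Theta$, $s=-H^\mu_{\kappa\nu}$ and $\rho'=\gamma_{\mu\nu}^2$;
- for $\Phi$, $s=0$ and $\rho'=\gamma_{\mu\nu}$;
- for $C$, $s=0$ and $\rho'$ is as in section 4.1.

**Upper bounds.** We claim that

$$
(\rho F)_S\lesssim\rho\Lambda_S,\qquad(\rho'F')_S\lesssim\rho'\Lambda_S,\qquad s_\emptyset\lesssim1,\qquad s_S\lesssim\Gamma_{\min S}\Lambda_S\quad(S\ne\emptyset). \tag{C.2}
$$

Only the last needs proof. Let $\Pi_j=\sum_{\mu\le j}e_\mu e_\mu^T$ and $H_\tau=H(e_\tau,\cdot)$. By (3.6),

$$
\begin{aligned}
\partial_\tau e_\sigma&=-\Pi_{\sigma-1}H_\tau e_\sigma+(1-\Pi_\sigma)H_\tau^Te_\sigma+\cdots,\\
\partial_\tau\Pi_j&=\Pi_jH_\tau(1-\Pi_j)+(1-\Pi_j)H_\tau^T\Pi_j+\cdots.
\end{aligned}
$$

The omitted terms contain a factor $\gamma_{\sigma-1,\sigma}$ or $\gamma_{\sigma,\sigma+1}$ in the first line, and $\gamma_{j,j+1}$ in the second.

For a set $\mathcal I$ of indices, let $\mathcal S_{\mathcal I}$ be the algebra of complete contractions of $H$ and its derivatives with $e_\sigma$, $\Pi_{\sigma-1}$ and $\Pi_\sigma$, for $\sigma\in\mathcal I$. Let $\mathcal G_{\mathcal I}\subset\mathcal A$ be the ideal generated by $\gamma_{\sigma-1,\sigma}$ and $\gamma_{\sigma,\sigma+1}$, for $\sigma\in\mathcal I$. Then

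$$
Y_\tau\mathcal S_{\mathcal I}\subset\mathcal S_{\mathcal I\cup\{\tau\}}+\mathcal G_{\mathcal I},\qquad Z_\tau\mathcal S_{\mathcal I}\subset\mathcal G_{\mathcal I},
$$

and both derivations preserve $\mathcal G_{\mathcal I}$. Hence $s_S\in\Lambda_S\mathcal G_{\mathcal I}$, where $\mathcal I$ consists of the indices of $X$ and the letters preceding position $\min S$. This proves (C.2).

Summing over $S$ gives all the upper bounds. For $\Theta$ we also use $\gamma_{\mu\nu}\le\Gamma_1$.

**Two tools for lower bounds.** From now on the spectrum is nondegenerate, so every $\gamma\ll1$.

First, give weight $j$ to the coefficients of degree $j+1$ of $\log b$. Then $Y_\sigma$ preserves weight and $Z_\sigma$ raises it by one. Thus $(\rho F)_S$ has weight $|S|+1$, while $s_S$ and $(\rho'F')_S$ have weight $|S|$. To bound a polynomial from below, it suffices to bound its part of one weight and of given degrees in $\log b$ and $\log h$.

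Second, describe a linear functional $g\mapsto\sum_\tau p_\tau(D)g^\tau(0)$ by its homogeneous vector *symbol* $p(\xi)$. Testing on $g(y)=c\,(\xi\cdot y)^d$ with $c\perp\xi$ shows that the functional is nonzero on divergence-free fields unless $p(\xi)$ is everywhere parallel to $\xi$.

Let $\mathbf i_\alpha$ be the standard basis vectors. At $\gamma=0$, the symbols of $s$, $F$ and $F'$, when present, are up to sign monomials times $\mathbf i_\alpha$ or times $\xi_\beta\mathbf i_\alpha\pm\xi_\alpha\mathbf i_\beta$ with $\alpha\ne\beta$. None is parallel to $\xi$. Appending a derivative index multiplies a symbol by a component of $\xi$, which preserves this property.

Let $R$ be the claimed rate, and put $S_0=\{i:\lambda_{\sigma_i}\ge0\}$, so that $\Lambda_{S_0}\asymp\Lambda_w^+$. Every other $S$ with $|S|\ge|S_0|$ contains a contracting letter. By (C.2), all terms with such an $S$ are $\ll R$. The following four cases are exhaustive.

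**Case 1: $R\asymp\rho\Lambda_w^+$.** In weight $|S_0|+1$, only $(\rho F)_{S_0}$ can contribute at order $R$. We discard terms with an extra factor $\gamma$ and take the part linear in $b$. In this part every $Z$ appends its index to the $B$ in $F$, giving a nonzero functional of $b$. If $w$ has no contracting letter, we are done.

Otherwise take the part that is also linear in $h$. The first $Y$, at position $j$, must act on the prefactor $\Lambda^m=\rho\Lambda_{\sigma_1}\cdots\Lambda_{\sigma_{j-1}}$. It produces $\sum_\tau m_\tau H^\tau_{\sigma_j\tau}$, and each later $Y$ appends an index.

The resulting functional of $h$ has as symbol a monomial times $\sum_\tau m_\tau\xi_\tau\mathbf i_\tau$. This is nonzero, because $\sum m_\tau=j$. It is parallel to $\xi$ only if all the $m_\tau$ are equal, which in the constant-divergence class is the exceptional case. The bilinear part therefore has size $\asymp R$.

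**Case 2: $s=0$ and $\rho\ll\rho'$.** Use $(\rho'F')_{S_0}$, in weight $|S_0|$, with the roles of $Y$ and $Z$ exchanged. Every $Y$ appends an index to $H$. The first $Z$, if there is one, acts on $\rho'=\Lambda^m$, and later ones append indices to the resulting $B$. Here $m\ne0$ and $\sum m_\tau=0$, so the $m_\tau$ are never all equal.

**Case 3: $s\ne0$ and $R\asymp1$.** In weight zero, the part linear in $h$ is $s$ with the indices $w$ appended, up to terms $\ll1$. This functional is nonzero.

**Case 4: $s\ne0$ and $\max(1,\rho\Lambda_w^+)\ll R_w$.** Here the terms coming from $\rho F$ and $\rho'F'$ are all $\ll R$. Let $i$ be the last position attaining the exponent of $R_w$. Then $\lambda_{\sigma_i}>0$: otherwise either $i+1$ would also attain it, or $i=k$ and $R_w\ll1$.

Put $S_1=\{j\ge i:\lambda_{\sigma_j}>0\}$. If $\Gamma_{\min S}\Lambda_S\asymp R$, then $\min S\le i$ and $S$ contains all later expanding positions, so $S\supset S_1$. In weight $|S_1|$, only $s_{S_1}$ can therefore contribute at order $R$.

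Consider its bilinear part. The first $i-1$ steps append indices to $s$, giving a functional with symbol $\pm q(\xi)\mathbf i_\tau$, where $q$ is a monomial of degree at least two. Step $i$ rotates these indices by the $B$ part of (3.6). Later steps only append indices. The bilinear part is thus

$$
\Lambda_{S_1}\sum_{\alpha<\beta}\frac{\gamma_{\alpha\beta}}{1-\gamma_{\alpha\beta}^2}\,f_{\alpha\beta}(b)\,g_{\alpha\beta}(h).
$$

The symbol of $f_{\alpha\beta}$ is a fixed monomial times $\xi_\beta\mathbf i_\alpha+\xi_\alpha\mathbf i_\beta$. These functionals are linearly independent, even on divergence-free fields. Up to sign, the symbol of $g_{\alpha\beta}$ is a fixed monomial times the infinitesimal rotation of $q\,\mathbf i_\tau$ in the $(\alpha,\beta)$ plane.

By the definition of $\Gamma_i$, there is a pair with $\gamma_{\alpha\beta}\asymp\Gamma_i$ such that $\alpha$ or $\beta$ occurs in $q\,\mathbf i_\tau$. It remains to show that $g_{\alpha\beta}\neq0$ for this pair.

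- If $\tau\notin\{\alpha,\beta\}$, the rotated symbol has exactly one nonzero component, so it is not parallel to $\xi$.
- If $\tau=\alpha$, its $\beta$ component is $\pm q\ne0$. It can be parallel to $\xi$ only if $n=2$ and $\xi_\beta(\xi_\alpha\partial_{\xi_\beta}-\xi_\beta\partial_{\xi_\alpha})q=\pm\xi_\alpha q$. This forces $q=\xi_\beta$, whose degree is too small. The case $\tau=\beta$ is symmetric.

The bilinear part is therefore $\gtrsim\Gamma_i\Lambda_{S_1}\asymp R$. This proves Theorems 2 and 3.

**Derivation of (4.5).** Here $w=(1,2)$, $\rho=\Lambda_2=\Lambda_1^{-1}$ and $\rho'=\Lambda_1^{-4}$. By (C.2), every term is $\lesssim\Lambda_1^{-1}$, except possibly

$$
(\rho F)_{\{1\}}=Y_2(\Lambda_1\Lambda_2F_1).
$$

Modulo $\gamma_{12}$, the element $F_1\in\mathcal A$ contains only $B$ components, so $Y_2F_1\in\gamma_{12}\mathcal A$. Also $Y_2(\Lambda_1\Lambda_2)=0$, because $H$ is traceless. This term is therefore $\lesssim\Lambda_1^{-2}$.

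Conversely, the part of $\partial_2\partial_1C$ that is linear in $b$ and independent of $h$ has leading term $-\Lambda_1\Lambda_2^2\,D_1^3D_2(\log b)^2$, where the last superscript labels the component. This has size $\Lambda_1^{-1}$.

## Appendix D. Completeness of the Constraints

We first reduce Lagrangian polynomials modulo $\mathcal C$. Use Cartesian coordinates $y$ aligned with the $e_\sigma$ at the base point. Write arbitrary fields as

$$
\Lambda_\mu(y)=\Lambda_\mu(0)\exp\eta^\mu_\mu(y),\qquad V(y)=\exp\theta(y),
$$

where $\theta$ is antisymmetric and $\theta_{\mu\nu}=-\eta^\mu_\nu$ for $\mu<\nu$. Let $\eta_{(j)}\in E_j$ be the homogeneous part of degree $j\ge1$ of the triangular array $\eta$. In the constant-divergence class, $E_j$ consists of traceless arrays.

For $|w|=j-1$, up to polynomials in $\eta_{(1)},\dots,\eta_{(j-1)}$,

$$
\partial_w\Psi_{\kappa\mu}=D_wD_\kappa\eta^\mu_\mu,\qquad
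\partial_w\Theta_{\kappa\mu\nu}=-D_wD_\kappa\eta^\mu_\nu,\qquad
\partial_wC^\kappa_{\mu\nu}=D_w(D_\nu\eta^\kappa_\mu-D_\mu\eta^\kappa_\nu). \tag{D.1}
$$

The Lagrangian polynomials are therefore exactly the polynomials in the $\eta_{(j)}$.

Let $E_j^0\subset E_j$ be the common kernel of the last family of linear forms in (D.1). Apply the Poincaré lemma in $y^\kappa,\dots,y^n$, with the other variables as parameters. It shows that $E_j^0$ consists of the arrays

$$
\eta^\kappa_\nu=D_\nu g^\kappa\qquad(\nu\ge\kappa), \tag{D.2}
$$

with $g$ homogeneous of degree $j+1$. In the constant-divergence class, tracelessness says precisely that $\nabla\cdot g=0$.

Choose a complement of $E_j^0$, and let $z_j$ be the $E_j^0$ component of $\eta_{(j)}$. Any linear form vanishing on $E_j^0$ is a combination of the last forms in (D.1). It is thus congruent modulo $\mathcal C$ to a polynomial of lower order. By induction on the order, every Lagrangian polynomial satisfies

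$$
P\equiv\tilde P(z_1,z_2,\dots)\pmod{\mathcal C}
$$

for some polynomial $\tilde P$. If $P\notin\mathcal C$, then $\tilde P\ne0$.

Now evaluate on $\Lambda\circ h$, that is, take $b=\mathrm{id}$. By (C.1), every Lagrangian polynomial then lies in $\mathcal A$. As the $\gamma$ tend to zero, it converges to a polynomial in $\log h$, uniformly on $N_1$. By (4.2) and (4.3), this limit vanishes for elements of $\mathcal C$.

By (3.5) and (3.6), the limit of $\eta_{(j)}$ is (D.2), with $g$ the part of $\log h$ of degree $j+1$, plus a polynomial in the lower parts. Choosing these parts successively gives $z_1,z_2,\dots$ any prescribed values. The limit of $P$ is therefore a nonzero polynomial in $\log h$ whenever $\tilde P\ne0$. It is nonzero somewhere on $N_1$, which proves part (ii) of Theorem 4.

For part (i), $P$ is a linear form on $E_1$. If it does not vanish on $E_1^0$, the preceding argument gives $\|P\|_\Lambda\ge c>0$. If it does, then $P=\sum c^\kappa_{\mu\nu}C^\kappa_{\mu\nu}$.

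In (4.2) and (4.3), the component $B^\nu_{\kappa\mu}$ with $\kappa\le\mu<\nu$ occurs only in $C^\kappa_{\mu\nu}$, with coefficient $-\rho/(1-\gamma_{\kappa\nu}^2)$. It does not enter the trace of $B$, so it can be varied alone in either class. Hence $\|P\|_\Lambda\gtrsim\Lambda_\mu\Lambda_\nu/\Lambda_\kappa$ whenever $c^\kappa_{\mu\nu}\ne0$. If any such triple violates (4.6), then $\|P\|_\Lambda\gtrsim1$. If none does, (4.4) gives $\|P\|_\Lambda\ll1$.
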